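# Off-equatorial equilibria of current-carrying string loops in the Kerr spacetimes: exact solution, classification and stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Off-equatorial equilibria of current-carrying string loops in the Kerr spacetimes have so far been found only numerically, for three values of the current parameter $\omega$. We obtain all of them in closed form, for every spin $a$ and every $\omega$. They exist if and only if $a>M$, and they fill the region $|r^2-a^2|\le a\sqrt\Delta\,\sin\theta$. All of them are minima of the energy boundary function if and only if $a^2\le 125M^2/108$; for larger spin, saddle points appear. A given loop has at most two mirror pairs of off-equatorial minima. Two pairs do occur, but not for $a\le40M$ or $\omega\le1/4$. We also treat non-axisymmetric perturbations. Every off-equatorial minimum with $\omega=\pm1$ is unstable to a lateral displacement. Nevertheless, for every $a>M$ an open set of off-equatorial loops has no growing mode of any azimuthal number.

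## I. Introduction

A current-carrying string loop threaded on the axis of a compact object moves between an outer barrier due to tension and an inner barrier due to the current. Larsen [1] studied this motion around a Schwarzschild black hole. Jacobson and Sotiriou [2] extended it to Kerr black holes and classified it by an effective potential, the energy boundary function.

Kološ and Stuchlík [3] carried the classification over to Kerr naked singularities. The new feature they found is a pair of minima off the equatorial plane, of a kind seen earlier in braneworld spacetimes [4]. They proposed oscillations about these minima as a signature distinguishing naked singularities from black holes. The minima were located numerically for $\omega=0,\pm1$, and no analytic formula was obtained. Their absence for black holes also rested on numerical evidence.

Later work on the Kerr case has concentrated on equatorial loops. Their axisymmetric frequencies were classified in [5]. Non-axisymmetric modes, analysed in flat spacetime by Carter and Martin [6], were studied for equatorial loops in the Schwarzschild [7,8] and Kerr [9] spacetimes. To our knowledge, the off-equatorial loops have not been classified analytically, and their stability without axial symmetry has not been examined.

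Here we solve the off-equatorial equilibrium problem exactly (Sec. III), count and classify the solutions (Sec. IV), and study their non-axisymmetric stability (Sec. V). Two tools come from the theory of light rings: the potentials $h_\pm$ [10,11], and the use of the field equations to evaluate the trace of a Hessian [10].

## II. Energy boundary function

We write the Kerr metric, with $M>0$ and $a\ge0$, as

$$
ds^2=g_{\phi\phi}\left[-h^2dt^2+(d\phi-\Omega\,dt)^2\right]+R^2\left(\frac{dr^2}{\Delta}+d\theta^2\right).
$$

Here $R^2=r^2+a^2\cos^2\theta$, $\Delta=r^2-2Mr+a^2$, and

$$
\rho=\sqrt\Delta\sin\theta,\quad G=(r^2+a^2)^2-a^2\rho^2,\quad g_{\phi\phi}=\frac{G\sin^2\theta}{R^2},\quad \Omega=\frac{2Mar}{G},\quad h=\frac{\rho}{g_{\phi\phi}}.
$$

We consider $r\ge0$, outside the horizon if there is one.

The test string has unit tension and carries a scalar field $\varphi$. Its action is $-\int(1+|d\varphi|^2)\,dA$, where $dA$ is the worldsheet area element. An axisymmetric loop is labelled by the current magnitude $J>0$ and by $\omega\in[-1,1]$. Its angular momentum parameter is $L=vJ^2$, with $v=2\omega/(1+\omega^2)$. Its equilibria are the stationary points of the energy boundary function [2,3]

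$$
E_{\rm b}=\rho+J^2h+L\Omega=\rho+\alpha h_++\beta h_-, \tag{1}
$$

where $h_\pm=h\pm\Omega$, $\alpha=(J^2+L)/2\ge0$ and $\beta=(J^2-L)/2\ge0$.

Since $\Delta R^2=G-2Mr(r^2+a^2)$, we have

$$
h_\pm=\frac1\rho\left(1-\frac{2Mr}{Y_\pm}\right),\qquad Y_\pm=r^2+a^2\pm a\rho>0. \tag{2}
$$

This suggests using $(r,\rho)$ as coordinates. They are regular for $0<\theta<\pi/2$, that is, for $0<\rho<\sqrt\Delta$. We work in this half-space, and each point found there stands for a mirror pair. By a *minimum* we always mean a stationary point with positive definite Hessian.

## III. Equilibrium positions of string loops

### A. Off-equatorial stationary points

At fixed $\rho$, the condition $\partial_rE_{\rm b}=0$ reads

$$
\frac{\alpha\,(a^2-r^2+a\rho)}{Y_+^2}+\frac{\beta\,(a^2-r^2-a\rho)}{Y_-^2}=0 . \tag{3}
$$

The two brackets cannot have the same strict sign, so $|r^2-a^2|\le a\rho$. This is impossible for $a=0$. For $a>0$ it implies $(r^2-a^2)^2<a^2\Delta$. But

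$$
(r^2-a^2)^2-a^2\Delta=r\left[(r-a)^2(r+2a)+2a^2(M-a)\right],
$$

so $a>M$ is necessary.

From now on we measure $r$, $\rho$, $J$ and $E_{\rm b}$ in units of $a$, and put

$$
m=\frac Ma<1,\qquad u=r^2,\qquad q=u-1,\qquad s=\frac{\rho^2-q^2}{4u},\qquad b=1-3s .
$$

Then $G=Y_+Y_-=4u(1-s)$, and the region allowed by Eq. (3) is

$$
\mathcal D:\qquad \rho>0,\qquad s\ge0,\qquad m<m_{\rm e}\equiv\tfrac12r\,(3-u-4s). \tag{4}
$$

The last inequality is $\rho^2<\Delta$, so $m_{\rm e}=m$ on the equatorial plane.

At each point of $\mathcal D$, Eq. (3) has the unique solution

$$
\frac{\alpha}{J^2}=\frac{Y_+^2(\rho+q)}{8\rho u(u+s)},\qquad \frac{\beta}{J^2}=\frac{Y_-^2(\rho-q)}{8\rho u(u+s)}. \tag{5}
$$

Write $E_{\rm b}=\rho+J^2(1-m\Phi)/\rho$, where $\Phi=2r(\alpha/Y_++\beta/Y_-)/J^2$. Differentiating at fixed $\alpha,\beta$ and then inserting (5) gives

$$
\Phi=\frac r{u+s},\qquad \Phi_{,\rho}=-\frac{q}{2r\rho(u+s)},\qquad \Phi_{,rr}=-\frac{b}{r(u+s)(1-s)}. \tag{6}
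$$

The remaining condition $\partial_\rho E_{\rm b}=0$ becomes

$$
\frac{\rho^2}{J^2}=1-mf,\qquad f=\Phi-\rho\Phi_{,\rho}=\frac{3u-1}{2r(u+s)}. \tag{7}
$$

We have $f\le1$ because $2r^3-3r^2+1=(r-1)^2(2r+1)\ge0$. Hence $J^2>0$, and

$$
N\equiv2r(u+s)-m(3u-1)>0 .
$$

**Result 1.** *Off-equatorial equilibria exist if and only if $a>M$. They fill the region $|r^2-a^2|\le a\sqrt\Delta\sin\theta$. Each off-equatorial point of this region, off the axis, is an equilibrium for exactly one pair $(J,\omega)$. The parameters and the energy are*

$$
\frac{2\omega}{1+\omega^2}=\frac{uq+s(3u+1)}{\rho(u+s)},\qquad J^2=\frac{2r\rho^2(u+s)}{N},\qquad E=\rho\left(2+\frac{mq}{N}\right). \tag{8}
$$

### B. Curves of constant $\omega$

Put $V=\rho/(u+1)$ and $\eta=q/\rho$. Equation (5) gives

$$
\left(\frac{1-\omega}{1+\omega}\right)^2=\left(\frac{1-V}{1+V}\right)^2\frac{1-\eta}{1+\eta},\qquad u=\frac{1+V\eta}{1-V\eta},
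$$

with $\eta=\pm1$ for $\omega=\pm1$. Each $\omega$ therefore defines a single curve $C_\omega$, parametrized by $V\in(0,1)$ and independent of $m$. It starts on the axis, at $(u,s)=(1,0)$. Its points in $\mathcal D$ are the equilibria with this $\omega$. It is convenient to keep the whole curve, including the part outside $\mathcal D$.

Consider the flow

$$
\dot u=u(bq-4s),\qquad \dot s=s(1-s)(3u-1). \tag{9}
$$

It implies

$$
\dot\rho=ub\rho,\qquad (u+s)^{\displaystyle\cdot}=(u+s)(ub-1+s),\qquad \dot V=\frac{2u(1-s)}{u+1}V>0 .
$$

It conserves $1-v^2=4us(1-s)^2/[\rho^2(u+s)^2]$. Thus (9) runs along $C_\omega$ in the direction of increasing $V$.

### C. Minima and saddle points

Along $C_\omega$ one finds $\dot f=-(3bq^2+8s)/[4r(u+s)]$. Equation (7) then gives

$$
\left(J^{-2}\right)^{\displaystyle\cdot}=-\frac{K}{4r\rho^2(u+s)},\qquad K=4ubN-m\,(3bq^2+8s). \tag{10}
$$

Differentiate the two equilibrium conditions along the curve. This shows that the Hessian in the coordinates $(r,\rho)$ maps $(\dot r,\dot\rho)$ to $\big(0,-J^2(J^{-2})^{\displaystyle\cdot}\big)$. Equation (6) and Cramer's rule yield

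$$
E_{{\rm b},rr}=\frac{mJ^2b}{r\rho(u+s)(1-s)},\qquad \det(E_{{\rm b},ij})=\frac{mJ^4K}{4u^2\rho^4(u+s)^2(1-s)}. \tag{11}
$$

The second formula extends to $b=0$ by continuity.

If $s\ge1/3$ in $\mathcal D$, then $u<5/3$ and $q^2\le1$. Hence $3bq^2+8s\ge3-s>0$, and $K<0$. Consequently $K\ge0$ implies $b>0$ and $E_{{\rm b},rr}>0$. For $b>0$ we can write

$$
K=8r^3(u+s)\,b\,(1-m\Gamma),\qquad \Gamma=f+\frac{3q^2+8\zeta}{8r^3(u+s)}=\frac{15u^2-10u+3+8\zeta}{8r^3(u+s)}, \tag{12}
$$

where $\zeta=s/b$.

Finally, Eq. (8) gives $4J^2-E^2=m\rho^2(8uN-mq^2)/N^2$. This is positive at a minimum, where $4uN>3mq^2$.

**Result 2.** *An off-equatorial stationary point is a minimum if $K>0$ and a saddle point if $K<0$. It is never a maximum. Equivalently, it is a minimum exactly when $s<1/3$ and $m\Gamma<1$. Every such minimum lies below the escape energy $2J$.*

## IV. Classification of the off-equatorial equilibria

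Let $\mathcal S$ be the part of $C_\omega$ where $s<1/3$ and $m\Gamma<1$. By Eq. (10), $J$ increases strictly on each arc of $\mathcal S$. Each arc therefore supplies at most one minimum for a given $J$.

At the axis $\Gamma\to1<1/m$ and $J\to0$, so $\mathcal S$ contains an initial arc. Also, $\Gamma\to\infty$ as $s\to1/3$ from below. Any later arc must therefore begin at a *re-entry point*, where

$$
s<1/3,\qquad \Gamma=1/m>1,\qquad \dot\Gamma\le0 .
$$

We now count these points.

### A. Behaviour along the curves

By Eq. (9), $u$ decreases strictly once $u\le1$. For $\omega<1$ it tends to zero, so $C_\omega$ crosses $u=1/3$ exactly once. There $s$ takes its largest value, and Eq. (8) gives $v=(9s-1)/(1+3s)^{3/2}$. This function increases with $s$ and equals $10/7^{3/2}>8/17$ at $s=1/4$. Hence

$$
\omega\le1/4\quad\Longrightarrow\quad s<1/4\ \text{ on all of }C_\omega . \tag{13}
$$

For $s\le1/3$ we also have

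$$
\dot m_{\rm e}=-\tfrac14r\left[3bq^2+4s(4-9s)u+4s^2\right]<0 . \tag{14}
$$

Next, for $s<1/3$, use $b=1/(1+3\zeta)$ and

$$
\dot u=bu(q-4\zeta),\qquad \dot\zeta=\zeta(1+2\zeta)(3u-1),\qquad \left[\ln r^3(u+s)\right]^{\displaystyle\cdot}=\tfrac12b\,(5q-16\zeta).
$$

These give

$$
\dot\Gamma=\frac{3bP}{16r^3(u+s)},\qquad P=32(3u-1)\zeta^3+16(5u+1)\zeta^2-24q\zeta-5q^3 . \tag{15}
$$

*There is no re-entry with $u\ge1/3$.* For $1/3\le u\le1$ all terms of $P$ are nonnegative, and $P>0$ off the axis. For $u>1$ and $\zeta\ge q/2$,

$$
P\ge64\zeta^3+96\zeta^2-48\zeta^2-40\zeta^3>0 .
$$

For $u>1$ and $\zeta\le q/2$, we have $1/b\le1+3q/2\le r^3$, so $\zeta\le r^3s$. Together with

$$
8r^5-(15u^2-10u+3)=(r-1)^3(8r^2+9r+3)>0,
$$

this gives $\Gamma<1$.

Now let $u<1/3$. If $s=0$, then $P=-5q^3>0$. Otherwise put $w=1/(2\zeta)$, so that $P=8\zeta^3\Pi$ with

$$
\Pi=4(3u-1)+4(5u+1)w+12(1-u)w^2+5(1-u)^3w^3 .
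$$

*There is no re-entry for $\omega\le1/4$.* By (13), $w>1/2$, and so $\Pi>1+19u>0$.

*There is no re-entry for $a\le40M$.* If $\Pi\le0$, then $(5u+1)w<1-3u$. Therefore

$$
\Gamma>\frac{\zeta}{r^3(u+1/3)}>\frac{3}{2(1-3u)u^{3/2}}\ge\frac{75\sqrt5}{4}>40 .
$$

*There is at most one re-entry in general.* The part of $C_\omega$ with $u<1/3$ and $s<1/3$ is a single arc, because $s$ decreases there. Let a prime denote $d/d(-u)$ along it. Then

$$
w'=\frac{(w+1)(2w+3)(1-3u)}{2u\,[(1-u)w+2]}>0 .
$$

Logarithmic differentiation gives

$$
\frac{w''}{w'}=\frac3{1-3u}+\frac1u-\frac{w}{(1-u)w+2}+w'\left[\frac1{w+1}+\frac2{2w+3}-\frac{1-u}{(1-u)w+2}\right].
$$

The first two terms sum to at least $12$, the third exceeds $-3/2$, and the bracket is positive. Hence $w''>\frac{21}{2}w'$.

The partial derivatives of $\Pi$ satisfy $\Pi_{,uu}\ge0$, $\Pi_{,ww}\ge0$, $\Pi_{,uw}\le20$ and $\Pi_{,w}\ge4$. Thus

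$$
\Pi''=\Pi_{,uu}-2\Pi_{,uw}w'+\Pi_{,ww}w'^2+\Pi_{,w}w''>(42-40)\,w'>0 .
$$

So $\Pi$ is strictly convex. The set where $\Pi\le0$ is an interval, on which $\Gamma$ decreases strictly. It contains at most one point with $\Gamma=1/m$.

### B. Coexistence of two minima

The points $(u,s)=(9/11,\,3/11)$ and $(1/11,\,3/11)$ both have

$$
\rho^2=112/121,\qquad v=2/\sqrt7,\qquad b>0,\qquad m_{\rm e}>0 .
$$

At $m=0$, Eq. (7) gives $J=\rho$, and $\dot\rho>0$ at both points. By the implicit function theorem, for all sufficiently small $m$ the curve $C_\omega$ has a point with $J^2=112/121$ near each of them. For small $m$ both points lie in $\mathcal D$ and satisfy $m\Gamma<1$. They are distinct minima for the same loop.

### C. Critical spin

Expanding Eqs. (4) and (12) gives

$$
16u(u+s)(1-m_{\rm e}\Gamma)=3q^2(5u-3)+4s\left[(5u-3)(3u+1)-2\zeta(5-3u)\right]. \tag{16}
$$

Let $m_*=\sqrt{108/125}$, the value of $m_{\rm e}$ at $(u,s)=(3/5,0)$.

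Suppose $m\ge m_*$. In $\mathcal D$ we then have $4s<3-u-2m_*/\sqrt u$. The right side is concave, with tangent $u-3/5$ at $u=3/5$. Its maximum is $3-3m_*^{2/3}<1$. Hence $u>3/5$, $s<1/4$, and $\zeta\le4s<(5u-3)/5$. It follows that

$$
2\zeta(5-3u)\le\tfrac{32}{25}(5u-3)<(3u+1)(5u-3).
$$

So (16) is nonnegative, and $m\Gamma<m_{\rm e}\Gamma\le1$ throughout $\mathcal D$.

Suppose instead that $m<m_*$. The curve $C_{-1}$, on which $s=0$ and $u<1$, reaches the equatorial plane at some $u<3/5$. There (16) is negative, so the nearby equilibria are saddle points.

### D. Types of behaviour

By Eq. (14), the part of the initial arc of $\mathcal S$ lying in $\mathcal D$ is again an initial arc. It ends at the equatorial plane or at $m\Gamma=1$, whichever comes first. Let $J_{\max}$ be the value of $J$ there.

For $\omega\le1/4$, Eqs. (13) and (14) show that the whole of $C_\omega\cap\mathcal D$ is a single arc. On it $\dot\Gamma>0$ wherever $\Gamma>1$. Let $J_{\rm e}$ be the value of $J$ at its equatorial end. We obtain the following classification.

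**Result 3.** *Let $a>M$.*

(a) *For any $J$ and $\omega$ there are at most two pairs of off-equatorial minima. For all sufficiently large $a/M$ this bound is attained.*

(b) *If $a\le40M$ or $\omega\le1/4$, there is exactly one pair of minima for $0<J<J_{\max}$, and none for $J\ge J_{\max}$.*

(c) *If $\omega\le1/4$, the equilibria form one arc from the axis to the equatorial plane. Either all are minima, or the arc passes once from minima to saddle points. In the latter case there is exactly one pair of saddle points for $J_{\rm e}<J<J_{\max}$.*

(d) *All off-equatorial stationary points, for all $J$ and $\omega$, are minima if and only if*

$$
a\le a_*=\sqrt{125/108}\;M\approx1.076\,M .
$$

The three cases treated numerically in [3] are now explicit. For $\omega=\pm1$ we have $s=0$, with $r>1$ for $\omega=1$ and $r<1$ for $\omega=-1$, and

$$
\rho=|r^2-1|,\qquad J^2=\frac{2r^3(r^2-1)^2}{2r^3-m(3r^2-1)} .
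$$

These branches meet the equatorial plane where $r^3-3r+2m=0$, that is, at

$$
r_{\rm e}=2\cos\frac{\pi\mp\arccos m}{3},\qquad J_{\rm e}=\frac{2r_{\rm e}}{\sqrt3}. \tag{17}
$$

- For $\omega=1$ we have $\Gamma<1$, so all equilibria are minima at every spin.
- For $\omega=-1$ saddle points occur exactly when $a>a_*$. They begin where $8r^5=m(15r^4-10r^2+3)$.
- For $\omega=0$ the branch is $s=u(1-u)/(3u+1)$, with $m_{\rm e}=r(u+1)(u+3)/[2(3u+1)]$. By Eq. (16), saddle points occur exactly when its equatorial end satisfies
$$
(5u-3)(u+3)(3u+1)(3u^2+1)<8u^2(1-u)(5-3u).
$$
This holds for $u\le3/5$. On $(3/5,1)$ the left side increases and the right side decreases. There is thus a single threshold, $u\approx0.632$, and saddle points occur for $a$ above approximately $1.23M$.

## V. Non-axisymmetric oscillations of string loops

### A. Dispersion relation

Use $(t,\phi)$ as worldsheet coordinates, with indices $A,B$. The loop is then described by $x^i(t,\phi)$, $i=r,\theta$. To first order in the displacement from equilibrium, the induced metric is the Killing block $g_{AB}$ evaluated at $x(t,\phi)$. Its null directions are $k_\pm=\partial_t\pm h_\pm\partial_\phi$. Decompose the current as

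$$
\sqrt2\,d\varphi=j_+(d\phi-h_+dt)+j_-(d\phi+h_-dt).
$$

The wave equation for $\varphi$ says that each of the two terms is closed:

$$
\partial_tj_\pm\pm\partial_\phi(h_\pm j_\pm)=0 . \tag{18}
$$

The stress-energy density of [2,3] becomes

$$
\Sigma^{AB}=-\rho\,g^{AB}+\left(j_+^2k_+^Ak_+^B+j_-^2k_-^Ak_-^B\right)/\rho ,
$$

with $j_+^2=\alpha$ and $j_-^2=\beta$ in equilibrium.

Differentiating $g(k_\pm,k_\pm)=0$ gives $k_\pm^Ak_\pm^B\partial_ig_{AB}=-2\rho\,\partial_ih_\pm$. To first order, the equation for $x^i$ is therefore

$$
\Sigma^{AB}g_{ij}\,\partial_A\partial_Bx^j=\tfrac12\Sigma^{AB}\partial_ig_{AB}=-\partial_i\rho-j_+^2\partial_ih_+-j_-^2\partial_ih_- . \tag{19}
$$

Take a displacement $\xi\,e^{i(\ell\phi-\nu t)}$. By complex conjugation it suffices to consider $\ell\ge0$. In an orthonormal frame of the $(r,\theta)$ plane, let $H$ be the Hessian of $E_{\rm b}$, and put

$$
n_\pm=\nabla h_\pm,\qquad \nu_\pm=\nu\mp\ell h_\pm .
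$$

Equation (18) gives $\nu_\pm\delta j_\pm=\pm\ell j_\pm\,n_\pm\cdot\xi$. Equation (19) becomes $(Q-W)\xi=0$, where

$$
Q=\frac{\nu_+\nu_-}{h}+\frac{\alpha\nu_+^2+\beta\nu_-^2}{\rho},\qquad W=H+2\ell\left(\frac{\alpha\,n_+n_+^{\rm T}}{\nu_+}-\frac{\beta\,n_-n_-^{\rm T}}{\nu_-}\right). \tag{20}
$$

The mode frequencies are the roots of the real sextic

$$
D_\ell(\nu)=\nu_+\nu_-\det(Q-W).
$$

A non-real root gives an exponentially growing mode. For $\ell=0$ the nonzero frequencies have $c\nu^2$ equal to an eigenvalue of $H$, where $c=1/h+J^2/\rho$. They are real at a minimum.

We also need the trace of $H$. With $\nabla$ the derivative of the $(r,\theta)$ metric, the vacuum equations [12] include

$$
\nabla^2\rho=0,\qquad \nabla\cdot(\rho\nabla\ln h)=\rho|\nabla\Omega|^2/h^2,\qquad \nabla\cdot(\rho\nabla\Omega/h^2)=0 .
$$

They imply $\nabla\cdot(\rho\nabla h_\pm)=\rho|n_\pm|^2/h$. At an equilibrium, therefore,

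$$
\nabla\rho=-\alpha n_+-\beta n_-,\qquad \operatorname{tr}H=\frac{|\nabla\rho|^2}{\rho}+\frac{\alpha|n_+|^2+\beta|n_-|^2}{h}. \tag{21}
$$

### B. Loops with $\omega=\pm1$

We treat $\omega=1$, so $\beta=0$. Exchanging the labels $\pm$ and reversing the sign of $\nu$ gives the same argument for $\omega=-1$.

For $s=0$ we have

$$
\Delta R^2=2r\,[2r-m(u+1)],\qquad \Delta R^2|\nabla\rho|^2=\Delta^2-(1-m^2)\rho^2=[2r-m(u+1)]^2 .
$$

Together with Eqs. (2) and (8), this gives

$$
|\nabla\rho|^2=\rho h,\qquad \kappa\equiv\frac{J^2h}{\rho}=1-\frac{mq^2}{N}\in(0,1).
$$

Thus $c=(1+\kappa)/h$, and Eq. (21) yields

$$
\lambda\equiv c\operatorname{tr}H=\frac{(1+\kappa)^2}{\kappa}>4 .
$$

Let $e$ and $e_\perp$ be unit vectors along and orthogonal to $\nabla\rho$. Define

$$
x=c\nu_+,\qquad d=c^2\det H,\qquad k=c\,e_\perp^{\rm T}He_\perp .
$$

Then $cQ=x(x+2\ell)$ and $cW=cH+(2\ell\lambda/x)\,ee^{\rm T}$. Hence $D_\ell=\nu_-F_\ell/c^3$, with

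$$
F_\ell(x)=x(x^2-\lambda)(x+2\ell)^2+d\,x+2\ell\lambda k . \tag{22}
$$

At a minimum, $d>0$ and $k>0$. Since $e_\perp$ points along $\partial_r$ at fixed $\rho$, Eqs. (7), (11) and (12) give

$$
\frac dk=c\,|\nabla\rho|^2\,\frac{\det(E_{{\rm b},ij})}{E_{{\rm b},rr}}=2(1+\kappa)\frac{1-m\Gamma}{1-mf}\le2(1+\kappa)<2\sqrt\lambda . \tag{23}
$$

We now count the real roots of $F_1$, with multiplicity.

- For $x<-\sqrt\lambda$, we are to the left of all five roots of $x(x^2-\lambda)(x+2)^2$. Hence $F_1'>0$, and there is at most one root.
- For $-\sqrt\lambda\le x\le0$, the first term of (22) is nonnegative, and $d\,x+2\lambda k>0$ by (23). There is no root.
- For $x>0$, the coefficients of $F_1$ are $1,\ 4,\ 4-\lambda,\ -4\lambda,\ d-4\lambda,\ 2\lambda k$. They change sign twice, so Descartes' rule allows at most two roots.

The quintic $F_1$ therefore has a non-real pair of roots.

**Result 4.** *For every $a>M$, every off-equatorial minimum with $\omega=\pm1$ has an exponentially growing mode with $\ell=1$.*

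### C. Loops without growing modes

The instability does not extend to all $\omega$. Let $X_0$ be the equatorial end (17) of the branch $\omega=1$. At $X_0$ we have $m\Gamma<1$ and

$$
1<u<3,\qquad m=\tfrac12r(3-u),\qquad \kappa=u/3,\qquad 4<\lambda<16/3 .
$$

Equation (8) extends continuously to the equatorial boundary of $\mathcal D$. On that boundary $\partial_\theta\rho=0$ and both $\partial_rE_{\rm b}$ and $\partial_\rho E_{\rm b}$ vanish. So $n_\pm$ are radial, and $W=\operatorname{diag}(\operatorname{tr}W,0)$.

*Modes with $\ell\ge2$.* Choose $\Omega_0$ so that $\nu=\ell\Omega_0$ corresponds to $x=-3\ell/2$ at $X_0$. At this frequency,

$$
\nu_+<0<\nu_-,\qquad cQ=-\tfrac34\ell^2,\qquad cW=\operatorname{diag}(-\lambda/3,\,0).
$$

Thus $Q<0$, and $Q-W$ is negative definite for $\ell=2$. These strict inequalities persist near $X_0$. At fixed $\nu/\ell$, $Q$ scales as $\ell^2$ and $W$ does not depend on $\ell$. So in one neighbourhood of $X_0$ the inequalities hold for all $\ell\ge2$.

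We now use a standard argument for overdamped systems [13]. For any complex $\xi\ne0$, the function $\nu_+\nu_-\,\xi^\dagger(Q-W)\xi$ is a real quartic in $\nu$. It is positive at $\nu=\ell\Omega_0$ and as $\nu\to\pm\infty$. It is nonpositive at $\nu_-=0$ and at $\nu_+=0$, which lie on opposite sides of $\ell\Omega_0$. All four of its roots are therefore real. Hence $(Q-W)\xi=0$ has no solution with non-real $\nu$.

*Modes with $\ell=1$.* On the equatorial boundary the sextic factorizes:

$$
D_1=Q\,Z,\qquad Z=\nu_+\nu_-(Q-\operatorname{tr}W).
$$

At $X_0$ the roots of $Q$ are $x=0$ and $x=-2$. The roots of the quartic $Z$ are

$$
x=-2,\qquad \pm\sqrt\lambda,\qquad -2(1+\kappa).
$$

These four are distinct because $1/3<\kappa<1$. At nearby boundary points each factor therefore has simple real roots. A common root can occur only near $x=-2$.

Put $\chi=\nu_-/\nu_+$. At a root of $Q$ we have $\rho/h=-(\alpha/\chi+\beta\chi)$. Equations (20) and (21) then give

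$$
\operatorname{tr}W=\frac{(\alpha n_++\beta n_-)^2}{\rho}+\frac{\alpha n_+^2\chi+\beta n_-^2/\chi}{h}=-\frac{\alpha\beta}{\rho}\left(n_+\chi-\frac{n_-}{\chi}\right)^2 . \tag{24}
$$

At $X_0$ and $x=-2$ we have $\chi=-\kappa=-u/3$. Along the equatorial plane $d\rho/dr=r/2$ at $X_0$, and Eq. (2) gives

$$
\frac{dh_+}{dr}=-\frac3{8r},\qquad \frac{dh_-}{dr}=\frac{r(8-3u)}8 .
$$

Therefore

$$
\frac{n_-}{n_+}-\chi^2=\frac{8u(u-3)}9\neq0 .
$$

At boundary points near $X_0$ with $\beta>0$, expression (24) is thus nonzero at the root of $Q$ near $x=-2$. There $D_1$ has six simple real roots.

Simple real roots persist under small changes of the coefficients. They therefore persist at neighbouring points inside $\mathcal D$. These points are minima, so they also persist under small changes of $J$ and $\omega$.

**Result 5.** *For every $a>M$ there is a nonempty open set of parameters $(J,\omega)$ for which an off-equatorial minimum has only real mode frequencies, for every $\ell$. Such loops occur with $\omega$ slightly below $1$, close to the point where their branch meets the equatorial plane.*

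## VI. Conclusions

Off-equatorial equilibria of string loops separate Kerr naked singularities from black holes exactly. They are absent for $a\le M$, including the extremal case, and present for every $a>M$. Equations (8) and (10) give their parameters, energy and type in closed form.

This proves the numerical findings of [3] that black holes have no off-equatorial extrema and that naked singularities have no off-equatorial maxima. It also adds two features to that classification. Saddle points appear above the sharp threshold $a_*=\sqrt{125/108}\,M$, and a second pair of minima appears at very large spin.

Axisymmetric stability alone does not make these loops a usable signature of a naked singularity. All minima with $\omega=\pm1$ are laterally unstable. However, off-equatorial loops with no growing mode exist at every $a>M$.

Our stability statements concern linear modes of a test string on a fixed background. We have not determined the full extent of the mode-stable region, including the case $\omega=0$, or the least spin at which two pairs of minima coexist. Both can be studied from Eqs. (12) and (20).
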